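# A short proof that periodic stability does not imply stability under arbitrary switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris constructed four real $4\times4$ matrices whose switched system decays exponentially under every periodic switching law but is not globally uniformly asymptotically stable. We give a short, self-contained proof of his theorem from the intermediate value theorem and one identity in polar coordinates. The proof needs only three matrices, which answers his question of whether fewer than four suffice.

## 1. Introduction

Let $\mathsf B$ be a finite set of real $d\times d$ matrices. A *switching law* is a Lebesgue measurable map $B:[0,\infty)\to\operatorname{conv}\mathsf B$. Its *trajectories* are the locally absolutely continuous solutions of
$$\dot x(t)=B(t)x(t)\quad\text{a.e.}$$
The law is *periodic* if $B(t+p)=B(t)$ a.e. for some $p>0$. This includes constant laws. Global uniform asymptotic stability (GUAS) requires, in particular, that every trajectory of every $\mathsf B$-valued law tend to zero.

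### Previous results

Shorten, Wirth, Mason, Wulff and King [9] asked whether convergence to zero under all periodic laws implies GUAS. The answer is yes for $d=2$ (see, for example, [8]). It is also yes for $d=3$, as announced by Pyatnitskiy and Rapoport [8] and proved by Bochi and Morris [2].

Morris [7] proved that the answer is no for four matrices in dimension four. To my knowledge, his is the only previous proof. He takes a tensor product of two copies of a marginally stable planar system, run at incommensurable speeds.

The hard part of that proof is the planar system [7, Theorem 2 and Appendix]. Its analysis uses Barabanov's theorem on extremal norms [1] and a differentiability theorem for those norms due to Chitour, Gaye and Mason [3]. It then classifies the arcs of the unit circle of the norm by tangency, and proves uniqueness of the periodic extremal law. Morris also outlines an explicit example [7, §4], which rests on a "prolonged but elementary calculation" that is omitted. He leaves open whether two or three matrices can give a counterexample [7, §5].

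### The result

Let $I$ be the $2\times 2$ identity matrix and $\otimes$ the Kronecker product. Write $\rho$ for the spectral radius and $\|\cdot\|$ for Euclidean vector and operator norms. For a real parameter $\lambda$, put
$$A_+=\begin{pmatrix}1-\lambda&-2\\2&-1-\lambda\end{pmatrix},\qquad A_-=\begin{pmatrix}-1-\lambda&-2\\2&1-\lambda\end{pmatrix}.$$

**Theorem.** *There is $\lambda\in(0,1]$ such that, for every irrational $\alpha>0$, the switched system defined by the three $4\times4$ matrices*
$$B_0=A_+\otimes I+\alpha\, I\otimes A_+,\qquad B_1=A_-\otimes I,\qquad B_2=I\otimes A_-$$
*has the following properties.*

*(i) There is $K>0$ such that $\|x(t)\|\le K\|x(0)\|$ for every switching law, every trajectory and every $t\ge0$.*

*(ii) Every trajectory of every periodic switching law converges exponentially to zero.*

*(iii) Some piecewise constant law with values in $\{B_0,B_1,B_2\}$ has a trajectory with $\inf_{t\ge0}\|x(t)\|>0$. In particular, the system is not GUAS.*

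These are the three conclusions of Morris's theorem in its precise form [7, Theorems 1 and 3]. As there, (i) and (ii) cover all measurable laws with values in the convex hull. To have exactly four matrices, add $(B_0+B_1+B_2)/3$, which does not change the hull. Section 4 also recovers Morris's own arrangement of four matrices.

### What is new

1. **An elementary planar argument.** Everything we need about the plane comes from identity (2) below. We use no extremal norm, no regularity theorem and no classification of extremal laws. We evaluate no matrix exponential and need no closed form for the Lyapunov function.
2. **Three matrices instead of four.** We show that the *time spent in each mode* during a non-decaying period is an integer multiple of a fixed number. Unlike a statement about the period itself, this remains true when the system may pause. One tensor factor can therefore wait while the other uses $A_-$, and a fourth matrix is unnecessary.

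The tensor product with an irrational ratio of speeds is Morris's idea, and the determinant step in part (b) of the lemma also appears in his proof. Following the most outward-pointing vector field in the plane is a classical method. See Filippov [4] for planar stability criteria, [5, 6] for the associated Lyapunov functions, and [10] for a treatment in polar coordinates. No result from any of these papers is assumed.

## 2. The planar system

Identify $\mathbb R^2$ with $\mathbb C$. Then $A_\pm z=(2i-\lambda)z\pm\bar z$, so for $z=re^{i\theta}\ne0$,
$$\frac{A_\pm z}{z}=(\pm\cos2\theta-\lambda)+i\,(2\mp\sin2\theta).$$
Along the flow of $A_\pm$, the angular speed $\dot\theta$ and the slope $d\log r/d\theta$ are therefore
$$\omega_\pm(\theta)=2\mp\sin2\theta\in[1,3],\qquad g_\pm(\theta)=\frac{\pm\cos2\theta-\lambda}{\omega_\pm(\theta)}.$$
Put $g=\max(g_+,g_-)$. This function is continuous and $\pi$-periodic.

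**Choice of $\lambda$.** The integral $\int_0^\pi g$ is continuous in $\lambda$. It is positive at $\lambda=0$, where $g\ge|\cos2\theta|/3$. It is nonpositive at $\lambda=1$, where $g\le0$. Fix $\lambda\in(0,1]$ such that $\int_0^\pi g=0$.

The primitive of $g$ is now $\pi$-periodic, so
$$V(re^{i\theta})=r\exp\Big(-\int_0^\theta g\Big)$$
is a well-defined function on the plane. It satisfies $V(\mu z)=|\mu|V(z)$ for real $\mu$, and $C^{-1}|z|\le V(z)\le C|z|$ for some constant $C\ge1$.

**Which slope is larger.** We have
$$g_+-g_-=\frac{4\cos2\theta-2\lambda\sin2\theta}{\omega_+\omega_-}.$$
The numerator is a positive multiple of $\sin 2(\theta-\theta_0)$ for some $\theta_0$. Thus $g_+>g_-$ on $E_+=(\theta_0,\theta_0+\frac\pi2)+\pi\mathbb Z$, and $g_->g_+$ on $E_-=E_++\frac\pi2$. Since $\omega_-(\theta+\frac\pi2)=\omega_+(\theta)$, for either sign the flow of $A_\pm$ crosses each interval of $E_\pm$ in the same time
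$$\tau=\int_{\theta_0}^{\theta_0+\pi/2}\frac{d\theta}{\omega_+(\theta)}>0.$$

**The identity.** Let $a_+,a_-:[0,\infty)\to[0,\infty)$ be bounded and measurable. They need not sum to one. Consider
$$\dot z=\big(a_+(t)A_++a_-(t)A_-\big)z.\tag{1}$$
A nonzero solution $z=re^{i\theta}$, with $\theta$ chosen continuously, satisfies
$$\dot\theta=a_+\omega_++a_-\omega_-\ge0,\qquad \dot r/r=a_+\omega_+g_++a_-\omega_-g_-$$
almost everywhere. Hence
$$\frac{d}{dt}\log V(z)=\frac{\dot r}{r}-g\,\dot\theta=-a_+\omega_+\,(g-g_+)-a_-\omega_-\,(g-g_-)\le0.\tag{2}$$

**Lemma.** *Let $\Phi(t)$ be the fundamental matrix of (1), with $\Phi(0)=I$.*

*(a) For all $t\ge0$ we have $\|\Phi(t)\|\le C^2$ and $\rho(\Phi(t))\le1$.*

*(b) If $\rho(\Phi(p))=1$, then $\int_0^pa_+=\int_0^pa_-=n\tau$ for some integer $n\ge0$.*

*(c) Let $\gamma$ be the trajectory that starts at $w=e^{i\theta_0}$ and follows $A_+,A_-,A_+,A_-,\dots$, each for time $\tau$. Then $|\gamma(t)|\ge C^{-2}$ for all $t\ge0$.*

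**Proof.** (a) By (2), $V(\Phi(t)z)\le V(z)$ for every $z$. Iterating gives $\|\Phi(t)^k\|\le C^2$ for all $k\ge1$, which implies both claims.

(b) If $\int_0^p(a_++a_-)=0$, take $n=0$. Otherwise, Liouville's formula gives
$$\det\Phi(p)=\exp\Big(-2\lambda\int_0^p(a_++a_-)\Big)<1.$$
So the eigenvalues of $\Phi(p)$ are not a conjugate pair on the unit circle, and one of them must be $1$ or $-1$. Take a nonzero solution with $z(p)=\pm z(0)$. Then $\theta(p)-\theta(0)=n\pi$ for an integer $n\ge0$, and $V(z(p))=V(z(0))$.

Both nonpositive terms in (2) therefore vanish a.e. on $[0,p]$. Up to a null set of times, $a_-=0$ when $\theta\in E_+$, and $a_+=0$ when $\theta\in E_-$. On $[0,p]$ the monotone function $\theta$ takes only finitely many values outside $E_+\cup E_-$, each at a single time or on an interval. On such an interval $\dot\theta=0$, so $a_+=a_-=0$ a.e. In all cases,
$$a_\pm=\frac{\mathbf 1_{E_\pm}(\theta)}{\omega_\pm(\theta)}\,\dot\theta\qquad\text{a.e. on }[0,p].$$
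Each function $\mathbf 1_{E_\pm}/\omega_\pm$ is $\pi$-periodic with integral $\tau$ over a period. Substitution gives $\int_0^pa_\pm=n\tau$.

(c) By the definition of $\tau$, the trajectory $\gamma$ follows $A_\pm$ while its angle lies in $E_\pm$, where $g=g_\pm$. By (2), $V(\gamma(t))=V(w)\ge C^{-1}$, so $|\gamma(t)|\ge C^{-2}$. ∎

## 3. Proof of the theorem

The matrices $B_0,B_1,B_2$ are not collinear: their entries in positions $(3,1)$ and $(2,1)$ form the pairs $(2,2\alpha)$, $(2,0)$ and $(0,2)$. So every switching law can be written as $B=u_0B_0+u_1B_1+u_2B_2$, where the weights $u_j\ge0$ sum to one and are affine functions of $B$. In particular, the weights are measurable, and they are $p$-periodic if $B$ is. We have
$$B=(u_0A_++u_1A_-)\otimes I+I\otimes(\alpha u_0A_++u_2A_-).$$
Let $\Phi$ and $\Psi$ be the fundamental matrices of (1) for $(a_+,a_-)=(u_0,u_1)$ and $(a_+,a_-)=(\alpha u_0,u_2)$, respectively. By the product rule, the fundamental matrix of $\dot x=Bx$ is
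$$W(t)=\Phi(t)\otimes\Psi(t).$$
Recall that both $\|\cdot\|$ and $\rho$ are multiplicative under $\otimes$.

**(i)** By part (a) of the lemma, $\|W(t)\|\le C^4$.

**(ii)** Let $B$ have period $p>0$, and suppose that $\rho(W(p))\ge1$. Part (a) forces $\rho(\Phi(p))=\rho(\Psi(p))=1$. By part (b), there are integers $n,m$ with
$$\int_0^pu_0=\int_0^pu_1=n\tau,\qquad \alpha\int_0^pu_0=\int_0^pu_2=m\tau.$$
Then $\alpha n=m$, and the irrationality of $\alpha$ gives $n=m=0$. Hence $p=\int_0^p(u_0+u_1+u_2)=0$, a contradiction.

Therefore $\rho(W(p))<1$, and $W(kp+s)=W(s)W(p)^k$ tends to zero exponentially in $k$, uniformly for $s\in[0,p]$.

**(iii)** Run $B_0$, keeping a clock that advances only while $B_0$ is in use. Interrupt $B_0$ according to two rules:

- When the clock reaches a positive integer multiple of $\tau$, run $B_1$ for time $\tau$, then resume $B_0$.
- When the clock reaches a positive integer multiple of $\tau/\alpha$, run $B_2$ for time $\tau$, then resume $B_0$.

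The two rules never apply together, since $\alpha$ is irrational. Each interruption lasts time $\tau$, so this law has finitely many switches in every bounded interval.

The trajectory starting at $w\otimes w$ is $x(t)=\Phi(t)w\otimes\Psi(t)w$. Its first factor stands still while $B_2$ is in use. Apart from these pauses, it follows $A_+$ and $A_-$ alternately, each for time $\tau$.

The second factor stands still while $B_1$ is in use. Apart from these pauses, it alternately follows $\alpha A_+$ for time $\tau/\alpha$ and $A_-$ for time $\tau$. Following $\alpha A_+$ for time $\tau/\alpha$ traces the same arc as following $A_+$ for time $\tau$.

Both factors thus stay on the curve $\gamma$ of part (c), and $\|x(t)\|\ge C^{-4}$ for all $t\ge 0$. ∎

## 4. Remarks

**Morris's four matrices.** The same proof gives (i)–(iii) for the arrangement used in [7], namely
$$A_j\otimes I+\alpha\,I\otimes A_k,\qquad j,k\in\{+,-\}.$$
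Their convex hull is a nondegenerate parallelogram, because $A_+-A_-=\operatorname{diag}(2,-2)$. Each point of it is uniquely of the form
$$(a_+A_++a_-A_-)\otimes I+I\otimes(b_+A_++b_-A_-)$$
with nonnegative weights satisfying $a_++a_-=1$ and $b_++b_-=\alpha$. The fundamental matrix is again $W=\Phi\otimes\Psi$, so part (a) gives (i). If $\rho(W(p))\ge1$ for some $p>0$, then part (b) puts both $p$ and $\alpha p$ in $2\tau\mathbb Z$, which is impossible. This gives (ii). The trajectory $\gamma(t)\otimes\gamma(\alpha t)$ gives (iii).

**Dimension and number of matrices.** Replacing each $B_j$ by $B_j\oplus(-I_{d-4})$ gives a three-matrix example in every dimension $d>4$. By [2], there is no example in dimension less than four. Whether two matrices suffice is not decided here.
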